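\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{teos}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dhef}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\lrg}{\longrightarrow}

\begin{document}

\title[Deformations of holomorphic maps]{A direct proof of Iacono's
theorem on deformations of holomorphic maps}
\author{Claude}
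\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Since Kodaira and Spencer \cite{KS}, deformations of a complex manifold
$X$ have been described by $(0,1)$-forms with values in the holomorphic
tangent bundle $\Theta_X$. This is the model for the principle,
associated with Deligne, Drinfeld, Quillen and Kontsevich, that a
deformation functor in characteristic zero should be the functor
$\Def_K$ of Maurer-Cartan elements, modulo gauge, of a differential
graded Lie algebra (DGLA) $K$. For the functor $\Def_X$ of infinitesimal
deformations of $X$ one takes the Kodaira-Spencer algebra
$KS_X=A^{0,*}_X(\Theta_X)$; see \cite{GM2} and
\cite[Theorem~II.7.3]{I1}.

\begin{teos}[A]
For every complex manifold $X$ we have $\Def_{KS_X}\cong\Def_X$.
\end{teos}

The classical theory for a holomorphic map $f\colon X\to Y$ is due to
Horikawa \cite{Ho}, Namba \cite{Na} and Ran \cite{Ra}. Let $\Def(f)$ be
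the functor of infinitesimal deformations in which $X$, $Y$ and $f$ all
vary. Building on Manetti's work on submanifolds \cite{M1}, Iacono
described $\Def(f)$ by the diagram
\[
N=KS_X\times KS_Y\xrightarrow{\ g\ }M=KS_{X\times Y}
\xleftarrow{\ h\ }L=A^{0,*}_{X\times Y}(\Theta_{X\times Y}(-\log\Gamma)).
\]
Here $\Gamma$ is the graph of $f$, $g$ is the sum of the two pull-backs
and $h$ is the inclusion. She attached to the diagram a functor
$\Def_{(h,g)}$ and a DGLA $H_{(h,g)}$, both recalled in
Section~\ref{sec pair}. Our purpose is to give a short proof of the main
theorem of her thesis \cite[Section~IV.2]{I1}, published as
\cite[Theorems~5.11 and~6.19]{I2}.

\begin{teos}[B]
For every holomorphic map $f\colon X\to Y$ of complex manifolds there
are isomorphisms of functors
\[
\Def_{H_{(h,g)}}\cong\Def_{(h,g)}\cong\Def(f).
\]
\end{teos}

In \cite{I1,I2} the manifolds are compact. We do not need this, and we
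obtain both isomorphisms from equivalences of groupoids.

In those works the surjectivity of $\Def_{(h,g)}\to\Def(f)$ is proved
indirectly. One computes the tangent and obstruction spaces of
$\Def_{(h,g)}$, takes those of $\Def(f)$ from Horikawa's theory, compares
them, and applies a smoothness criterion from the obstruction calculus of
\cite{FaM}. The passage to $H_{(h,g)}$ uses extended deformation functors
in \cite{I1}, and transfer of $L_\infty$ structures, as in \cite{FiM}, in
\cite{I2}. The other general method for such statements is descent
\cite{Hi,FMM}; see also the book \cite{M2}. It requires the Thom-Whitney
totalization, Hinich's theorem and the invariance of $\Def_K$ under
quasi-isomorphisms.

We use none of these tools. The idea is to forget that a deformation of
$f$ is holomorphic. As a differentiable deformation, it is obtained by
moving $\Gamma$ with the exponential of a vector field on $X\times Y$
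pointing along $Y$. This field is exactly the datum that
$\Def_{(h,g)}$ asks for, and the equation it must satisfy follows by
inverting a Jacobian matrix. The analytic ingredients are the Dolbeault
lemma, Hadamard's lemma and partitions of unity. Theorem~A is not
assumed, but proved on the way.

The same vector field gives a short proof of the principal application
of Theorem~B, found in \cite[Chapter~V]{I1} and \cite{I3}. It concerns an
extension $\sigma$ of Bloch's semiregularity map \cite{Bl}.

\begin{teos}[C]
Let $f\colon X\to Y$ be a holomorphic map of compact connected complex
manifolds, with $Y$ K\"ahler, and put $c=\dim Y-\dim X$. Then
\[
\sigma\colon\mathbb{H}^2\bigl(X,\Theta_X\xrightarrow{f_*}f^*\Theta_Y\bigr)
\lrg H^{c+1}(Y,\Omega_Y^{c-1})
\]
annihilates every obstruction to deforming $f$ with $Y$ fixed.
\end{teos}

In \cite{I1,I3} the domain is K\"ahler too. A semiregularity map for more
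general compact domains was constructed by Buchweitz and Flenner
\cite[Section~7]{BF}.

Several ideas below are borrowed. The diagram above and the sheaves
$\shO_x$ of Section~\ref{sec manifolds} are those of \cite{I1}, and we
treat vector valued forms as derivations following
\cite[Section~5]{M1}. Our smooth liftings are an algebraic version, for
maps, of the transversely holomorphic trivializations of Clemens
\cite{Cl}, who also used them to prove semiregularity theorems.
Lemma~\ref{lem gauge} is a standard induction in the style of
\cite{GM1}. The normal form for paths used in Section~\ref{sec pair} is
also known; see \cite{Hi} and \cite[Section~2]{FMM}. Our contribution is
the direct argument of Section~\ref{sec maps} and its use in
Section~\ref{sec semireg}.

\emph{Section~\ref{sec functors}} fixes the algebraic notation.
\emph{Section~\ref{sec manifolds}} introduces smooth liftings and proves
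Theorem~A. \emph{Sections~\ref{sec pair} and~\ref{sec maps}} prove the
first and the second isomorphism of Theorem~B.
\emph{Section~\ref{sec semireg}} proves Theorem~C.

\section{Functors of Artin rings and DGLAs}\label{sec functors}

Let $\Art$ be the category of local Artinian $\C$-algebras with residue
field $\C$. We fix $A\in\Art$, with maximal ideal $\m$, and write $u_0$
for the reduction of $u$ modulo $\m$. As $\m$ is nilpotent, all
exponential and logarithmic series below are finite, and every induction
on the powers of $\m$ terminates.

\begin{oss}\label{oss nakayama}
If a morphism of $A$-modules is surjective modulo $\m$, then it is
surjective, since its cokernel $E$ satisfies $E=\m E$. If it is bijective
modulo $\m$ and its target is flat, then its kernel satisfies the same
equation, so the morphism is bijective.
\end{oss}

For a DGLA $K$ and $x\in K^1\otimes\m$, put
$\kappa(x)=dx+\frac12[x,x]$, and let $\MC_K(A)$ be the set where
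$\kappa$ vanishes. The group $\exp(K^0\otimes\m)$ acts on $K^1\otimes\m$
by the gauge action
\begin{equation}\label{eq gauge}
e^a*x=x+\sum_{i\ge0}\frac{[a,-]^i}{(i+1)!}\bigl([a,x]-da\bigr).
\end{equation}
This action preserves $\MC_K(A)$, and $\Def_K(A)$ is the set of orbits
in $\MC_K(A)$.

\begin{lem}\label{lem gauge}
Let $K'\subset K$ be a sub-DGLA with $H^1(K/K')=0$. Then every
$x\in\MC_K(A)$ is gauge equivalent to an element of $\MC_{K'}(A)$.
\end{lem}

\begin{proof}
Suppose that $x=y+b$ with $y\in K'^1\otimes\m$ and
$b\in K^1\otimes\m^k$, as is the case for $k=1$. The equation
$\kappa(x)=0$ shows that the class of $b$ in
$(K/K')\otimes\m^k/\m^{k+1}$ is a cocycle. It is therefore the class of
$da$ for some $a\in K^0\otimes\m^k$. Since $e^a*x\equiv x-da$ modulo
$\m^{k+1}$, the element $e^a*x$ has such a decomposition with $k+1$ in
place of $k$.
\end{proof}

\section{Deformations of complex manifolds}\label{sec manifolds}

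A \emph{deformation} of $X$ over $A$ is a complex space $X_A$, flat over
$\Spec(A)$, whose closed fibre is identified with $X$. We identify it
with its structure sheaf $\shO'$, a sheaf of flat $A$-algebras on $X$
with $\shO'/\m\shO'=\shO_X$. By Remark~\ref{oss nakayama}, a morphism of
sheaves of $A$-algebras between two deformations which reduces to the
identity is an isomorphism; these are the \emph{isomorphisms of
deformations}. In particular $\shO'$ is locally isomorphic to
$\shO_X\otimes A$, because lifts of the coordinates of a small chart $U$
define a map $X_A|_U\to U\times\Spec(A)$ reducing to the identity.

\subsection{The Kodaira-Spencer algebra}
Let $\shA_X^{0,*}$ be the sheaf of differentiable $(0,*)$-forms, and put
$\shC_X=\shA_X^{0,0}\otimes A$. We let $KS_X$ act on $\shA_X^{0,*}$ by
the derivations
\[
\Bigl(\sum_i a_i\frac{\de}{\de z_i}\Bigr)(u\,d\bar z_J)
=\sum_i\frac{\de u}{\de z_i}\,a_i\wedge d\bar z_J .
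\]
The bracket of $KS_X$ is the graded commutator, and its differential is
$[\debar,-]$, the Dolbeault operator. (In \cite{I1} the differential has
the opposite sign. Multiplication by $(-1)^{\deg}$ identifies the two
conventions.)

For $a\in KS_X^0\otimes\m$, the operator $e^a$ is an algebra automorphism
of $\shA_X^{0,*}\otimes A$. For $x\in KS_X^1\otimes\m$ define
\[
D_x=\debar+x,\qquad
\shO_x=\ker\bigl(D_x\colon\shC_X\to\shA_X^{0,1}\otimes A\bigr).
\]
Expanding $e^{[a,-]}(\debar+x)$ and comparing with \eqref{eq gauge}
gives
\begin{equation}\label{eq conj}
e^aD_xe^{-a}=D_{e^a*x},\qquad e^a(\shO_x)=\shO_{e^a*x}.
\end{equation}

Let $x\in\MC_{KS_X}(A)$. By the Dolbeault lemma, Lemma~\ref{lem gauge}
applies to each stalk of $\shA^{0,*}_X(\Theta_X)$, with $K'=0$. So locally
$x=e^a*0$ and $\shO_x=e^a(\shO_X\otimes A)$. Hence \emph{$\shO_x$ is a
deformation of $X$}.

\subsection{Smooth liftings}
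Let $f\colon X\to Y$ be any holomorphic map. A section
$\xi=\sum\xi_j\,\de/\de w_j$ of $\shA_X^{0,i}(f^*\Theta_Y)\otimes A$
acts on $u\in\shC_Y$ by
\[
\xi(u)=\sum_j\xi_j\,f^*\frac{\de u}{\de w_j}.
\]
Local sections $u_j$ of $\shC_Y$ are called \emph{lifted coordinates} if
their reductions form a holomorphic coordinate system.

\begin{lem}\label{lem jacobian}
If $\xi$ annihilates a system of lifted coordinates on $U\subset Y$, then
$\xi=0$ on $f^{-1}(U)$.
\end{lem}

\begin{proof}
Take $w_j=(u_j)_0$. The matrix $(\de u_k/\de w_j)$ is the identity
modulo $\m$, so it is invertible.
\end{proof}

For $x\in\MC_{KS_X}(A)$, the sheaf $\shO_x$ contains lifted coordinates
near every point. Therefore \emph{$\shO_x$ determines $x$}: if
$\shO_x=\shO_y$, apply the lemma to $f=\id$ and $\xi=x-y=D_x-D_y$.

\begin{dhef}
Let $\shO'$ be a deformation of $Y$. A \emph{smooth lifting} of $f$ to
$\shO'$ is a morphism of sheaves of $A$-algebras
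$\lambda\colon f^{-1}\shO'\to\shC_X$ such that $\lambda(u)_0=f^*u_0$.
\end{dhef}

\begin{lem}\label{lem difference}
If two smooth liftings $\lambda,\mu$ of $f$ to $\shO'$ agree modulo
$\m^k$, with $k\ge1$, then there is a unique
$\xi\in A_X^{0,0}(f^*\Theta_Y)\otimes\m^k/\m^{k+1}$ such that
\[
\mu(u)-\lambda(u)\equiv\xi(u_0)\pmod{\m^{k+1}}.
\]
\end{lem}

\begin{proof}
Modulo $\m^{k+1}$, the difference $\mu-\lambda$ vanishes on $\m\shO'$
and induces a derivation
$\Delta\colon f^{-1}\shO_Y\to\shA_X^{0,0}\otimes\m^k/\m^{k+1}$.
Evaluated at a point $P\in X$, it kills the constants and the square of
the maximal ideal of $\shO_{Y,f(P)}$. Thus, in coordinates $w_j$ on $Y$,
it agrees at every point with $\xi=\sum\Delta(w_j)\,\de/\de w_j$. These
local sections are unique, so they glue.
\end{proof}

\begin{lem}\label{lem lifting}
Let $f$ be the composition of holomorphic maps $F\colon X\to Z$ and
$q\colon Z\to Y$. Let $V\subset KS_Z^0$ be a vector subspace that is
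mapped onto $A_X^{0,0}(f^*\Theta_Y)$ by $v\mapsto dq(v\circ F)$. If
$y\in\MC_{KS_Y}(A)$, then every smooth lifting $\lambda$ of $f$ to
$\shO_y$ is the restriction of $F^*e^vq^*$ for some $v\in V\otimes\m$.
\end{lem}

\begin{proof}
Suppose that the smooth liftings $\lambda$ and $F^*e^vq^*$ agree modulo
$\m^k$; for $k=1$ take $v=0$. Let $\xi$ represent $\lambda-F^*e^vq^*$ as
in Lemma~\ref{lem difference}, and choose $v'\in V\otimes\m^k$ mapping
to $\xi$. Since $e^{v+v'}\equiv e^v+v'$ modulo $\m^{k+1}$, the liftings
$\lambda$ and $F^*e^{v+v'}q^*$ agree modulo $\m^{k+1}$.
\end{proof}

\subsection{$KS_X$ controls the deformations of $X$}

\begin{teo}\label{teo manifolds}
\textup{(i)} Every deformation of $X$ over $A$ is isomorphic to $\shO_x$
for some $x\in\MC_{KS_X}(A)$.

\textup{(ii)} For $x,y\in\MC_{KS_X}(A)$, every isomorphism of deformations
$\shO_x\to\shO_y$ is the restriction of $e^a$ for a unique
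$a\in KS_X^0\otimes\m$, and $e^a*x=y$.
\end{teo}

\begin{proof}
(i) Given a deformation $\shO'$, choose a locally finite open cover
$\{U_i\}$, trivializations
$\iota_i\colon\shO'|_{U_i}\to\shO_{U_i}\otimes A$ and a subordinate
partition of unity $\{\rho_i\}$. We look for
$a_i\in KS^0_{U_i}\otimes\m$ such that the smooth liftings
$\lambda_i=e^{a_i}\iota_i$ of the identity agree on the overlaps.

Suppose that they agree modulo $\m^k$; for $k=1$ take $a_i=0$.
Lemma~\ref{lem difference} represents $\lambda_j-\lambda_i$ by vector
fields $\xi_{ij}$ with $\xi_{ij}+\xi_{js}=\xi_{is}$. The fields
$\xi_i=\sum_s\rho_s\xi_{is}$ satisfy $\xi_i-\xi_j=\xi_{ij}$. After we add
to $a_i$ a lift of $\xi_i$ to $KS^0_{U_i}\otimes\m^k$, the $\lambda_i$
agree modulo $\m^{k+1}$.

In the end the $\lambda_i$ glue to an embedding $\shO'\to\shC_X$, whose
image over $U_i$ is $\shO_{x_i}$ with $x_i=e^{a_i}*0$. Since $\shO_{x_i}$
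determines $x_i$, the $x_i$ glue to the required $x$.

(ii) The isomorphism, followed by the inclusion $\shO_y\subset\shC_X$, is
a smooth lifting of the identity. By Lemma~\ref{lem lifting}, with
$F=q=\id$ and $V=KS_X^0$, it is the restriction of some $e^a$. Then
$\shO_y=\shO_{e^a*x}$, so $y=e^a*x$. For uniqueness, if $e^b$ is the
identity on $\shO_x$, then $b=\log e^b$ annihilates $\shO_x$, and $b=0$
by Lemma~\ref{lem jacobian}.
\end{proof}

Together with \eqref{eq conj}, this shows that $x\mapsto\shO_x$ gives a
bijection $\Def_{KS_X}(A)\to\Def_X(A)$. It is natural in $A$: if a
morphism $A\to B$ sends $x$ to $x_B$, then the canonical map
$\shO_x\otimes_AB\to\shO_{x_B}$ reduces to the identity, so it is an
isomorphism. This proves Theorem~A.

\section{The functor of a pair of morphisms of DGLAs}\label{sec pair}

Let $h\colon L\to M$ and $g\colon N\to M$ be morphisms of DGLAs
concentrated in non negative degrees. We recall the following from
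\cite[Chapter~III]{I1}.

\begin{dhef}
$\MC_{(h,g)}(A)$ is the set of triples $(l,n,e^m)$ with $l\in\MC_L(A)$,
$n\in\MC_N(A)$, $m\in M^0\otimes\m$ and $g(n)=e^m*h(l)$. The set
$\Def_{(h,g)}(A)$ is its quotient by
$\exp(L^0\otimes\m)\times\exp(N^0\otimes\m)$, acting by
\[
(e^a,e^b)*(l,n,e^m)=(e^a*l,\ e^b*n,\ e^{g(b)}e^me^{-h(a)}).
\]
Writing $M[t,dt]=M\otimes\C[t,dt]$ for the DGLA of $M$-valued polynomial
forms on the line, we set
\[
H_{(h,g)}=\{(l,n,\mu)\in L\times N\times M[t,dt]\ :\
\mu|_{t=0}=g(n),\ \mu|_{t=1}=h(l)\}.
\]
\end{dhef}

\begin{teo}\label{teo path}
The map $\tau(l,n,e^m)=(l,n,e^{-tm}*g(n))$ induces an isomorphism
$\Def_{(h,g)}\cong\Def_{H_{(h,g)}}$.
\end{teo}

\begin{proof}
The map $\tau$ is natural in $A$ and takes values in
$\MC_{H_{(h,g)}}(A)$. Note that $M[t,dt]^0=M^0[t]$, and that
$M[t,dt]/M$ is acyclic because $\C[t,dt]/\C$ is.

Let $(l,n,\mu)\in\MC_{H_{(h,g)}}(A)$. By Lemma~\ref{lem gauge},
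$\mu=e^P*y$ with $P\in M^0[t]\otimes\m$ and $y\in\MC_M(A)$. Replacing
$e^P$ by $e^Pe^{-P(0)}$ and $y$ by $e^{P(0)}*y$, we may assume $P(0)=0$;
then $y=g(n)$. With $m=-P(1)$ we have $(l,n,e^m)\in\MC_{(h,g)}(A)$. Define
$Q$ by $e^Q=e^{-tm}e^{-P}$. Since $Q(0)=Q(1)=0$, the triple $(0,0,Q)$
lies in $H_{(h,g)}^0\otimes\m$, and its exponential carries $(l,n,\mu)$
to $\tau(l,n,e^m)$. This gives surjectivity.

Next, the exponential of $(a,b,Q)\in H^0_{(h,g)}\otimes\m$ carries
$\tau(l,n,e^m)$ to $\tau(l',n',e^{m'})$ if and only if $e^a*l=l'$,
$e^b*n=n'$ and
\[
e^R:=e^{-g(b)}e^{tm'}e^Qe^{-tm}
\]
fixes $g(n)$. By \eqref{eq gauge} the last condition means
$dR=[R,g(n)]$, whose $dt$-component says that $R$ is constant. As
$R(0)=0$, the condition is equivalent to $R=0$, that is, to
$e^Q=e^{-tm'}e^{g(b)}e^{tm}$. The $Q$ given by this formula has
$Q(0)=g(b)$, and it has $Q(1)=h(a)$ exactly when
$e^{m'}=e^{g(b)}e^me^{-h(a)}$. So the gauge equivalences between two
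triples correspond bijectively to those between their images.
\end{proof}

\section{Deformations of holomorphic maps}\label{sec maps}

A \emph{deformation} of $f\colon X\to Y$ over $A$ is a holomorphic map
$X_A\to Y_A$ over $\Spec(A)$, between deformations of $X$ and $Y$, which
extends $f$. In terms of sheaves it is a triple $(\shO',\shO'',\varphi)$,
where $\shO'$ and $\shO''$ are deformations of $X$ and $Y$, and
$\varphi\colon f^{-1}\shO''\to\shO'$ is a morphism of $A$-algebras
reducing to $f^*$. An isomorphism of triples is a pair of isomorphisms of
deformations commuting with the maps $\varphi$, and $\Def(f)(A)$ is the
set of isomorphism classes.

\subsection{The DGLA of the graph}
Let $Z=X\times Y$, with projections $p$ and $q$, and let
$F=(\id,f)\colon X\to Z$ be the embedding with image $\Gamma$. Put
$M=KS_Z$, $N=KS_X\times KS_Y$ and $g(n_1,n_2)=p^*n_1+q^*n_2$. Pulling
back the coefficients of $a\in M$ by $F$ gives a form $(a_X,a_Y)$ on $X$
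with values in $F^*\Theta_Z=\Theta_X\oplus f^*\Theta_Y$. Define
\[
\pi\colon M\lrg A_X^{0,*}(f^*\Theta_Y),\qquad
\pi(a)=f_*a_X-a_Y,\qquad L=\ker\pi,
\]
and let $h$ be the inclusion of $L$, which we omit from the notation.
For $n=(n_1,n_2)\in N$ and $l\in L$, the chain rule gives the identities
of operators
\begin{equation}\label{eq chain}
g(n)\circ p^*=p^*\circ n_1,\qquad g(n)\circ q^*=q^*\circ n_2,\qquad
F^*\circ l=l_X\circ F^*.
\end{equation}
Conversely, if $a\in M$ and $b\in KS_X$ satisfy $F^*\circ a=b\circ F^*$,
then evaluation on coordinates gives $a_X=b$ and $a_Y=f_*b$. It follows
that $L$ is a sub-DGLA of $M$ and that $l\mapsto l_X$ is a morphism of
DGLAs.

Let $s=(l,n,e^m)\in\MC_{(h,g)}(A)$. By \eqref{eq conj} and
\eqref{eq chain}, $p^*$ and $q^*$ send $\shO_{n_1}$ and $\shO_{n_2}$ into
$\shO_{g(n)}$, then $e^{-m}$ sends $\shO_{g(n)}$ to $\shO_l$, and $F^*$
sends $\shO_l$ into $\shO_{l_X}$. We obtain morphisms
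\[
\alpha=F^*e^{-m}p^*\colon\shO_{n_1}\lrg\shO_{l_X},\qquad
\beta=F^*e^{-m}q^*\colon f^{-1}\shO_{n_2}\lrg\shO_{l_X},
\]
which reduce to the identity and to $f^*$. Hence $\alpha$ is an
isomorphism, and
\[
\gamma(s)=(\shO_{n_1},\ \shO_{n_2},\ \alpha^{-1}\beta)
\]
is a deformation of $f$. The construction commutes with the base change
isomorphisms $\shO_x\otimes_AB\cong\shO_{x_B}$.

By \eqref{eq chain}, acting on $s$ by $(e^a,e^b)$, where $b=(b_1,b_2)$,
changes $\alpha$ into $e^{a_X}\alpha e^{-b_1}$ and $\beta$ into
$e^{a_X}\beta e^{-b_2}$. So $(e^{b_1},e^{b_2})$ is an isomorphism from
$\gamma(s)$ to $\gamma((e^a,e^b)*s)$.

\subsection{$\Def_{(h,g)}$ and $\Def(f)$ are isomorphic}

\begin{teo}\label{teo maps}
\textup{(i)} Every deformation of $f$ over $A$ is isomorphic to
$\gamma(s)$ for some $s\in\MC_{(h,g)}(A)$.

\textup{(ii)} Every isomorphism $\gamma(s)\to\gamma(s')$ comes from a
unique gauge transformation $(e^a,e^b)$ carrying $s$ to $s'$.

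In particular, $\gamma\colon\Def_{(h,g)}\to\Def(f)$ is an isomorphism of
functors.
\end{teo}

\begin{proof}
(i) By Theorem~\ref{teo manifolds}, we may assume that the deformation is
$(\shO_{n_1},\shO_{n_2},\varphi)$ with $n=(n_1,n_2)\in\MC_N(A)$. Since
$\shO_{n_1}\subset\shC_X$, the morphism $\varphi$ is a smooth lifting of
$f$. Let $V=A_Z^{0,0}(q^*\Theta_Y)\subset M^0$ be the space of vector
fields along $Y$. Differentiable sections of a bundle extend from the
closed submanifold $\Gamma$ to $Z$, so Lemma~\ref{lem lifting} applies.
It gives $m\in V\otimes\m$ such that
\begin{equation}\label{eq choice}
F^*e^{-m}q^*=\varphi\ \text{ on }\shO_{n_2},\qquad F^*e^{-m}p^*=\id,
\end{equation}
where the second equality holds because $m\circ p^*=0$.

Put $l=e^{-m}*g(n)\in\MC_M(A)$. We must show that $l\in L^1\otimes\m$. On
$\shC_Z$, the operator
\[
F^*D_l-D_{n_1}F^*=F^*\circ l-n_1\circ F^*
\]
is the action of the section $\xi=(l_X-n_1,\ l_Y-f_*n_1)$ of
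$\shA_X^{0,1}(F^*\Theta_Z)\otimes A$. Choose lifted coordinates
$z_i\in\shO_{n_1}$ and $w_j\in\shO_{n_2}$. Then the functions
$e^{-m}p^*z_i$ and $e^{-m}q^*w_j$ are lifted coordinates on $Z$. They are
killed by $D_l$ because of \eqref{eq conj} and \eqref{eq chain}, and by
$D_{n_1}F^*$ because of \eqref{eq choice}. Lemma~\ref{lem jacobian},
applied to $F$, gives $\xi=0$. Thus $\pi(l)=0$, and $s=(l,n,e^m)$ belongs
to $\MC_{(h,g)}(A)$. By \eqref{eq choice} it has $\alpha=\id$ and
$\beta=\varphi$.

(ii) By Theorem~\ref{teo manifolds}, the isomorphism is
$(e^{b_1},e^{b_2})$ for a unique $b\in N^0\otimes\m$. After replacing $s$
by $(1,e^b)*s$ we may assume that $b=0$. Then $s=(l,n,e^m)$ and
$s'=(l',n,e^{m'})$ define the same morphism $\varphi$. The only candidate
for $a$ is given by $e^a=e^{-m'}e^m$, and it satisfies $e^a*l=l'$. It
remains to show that $a\in L^0\otimes\m$.

We work near a point of $\Gamma$. Let $\shI\subset\shC_Z$ be the kernel of
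$F^*$. Choose lifted coordinates $w_j\in\shO_{n_2}$ and put
\[
u_j=q^*w_j-p^*\varphi(w_j),\qquad v_j=e^{-m}u_j,\qquad \zeta_j=(u_j)_0 .
\]
We have $F^*v_j=\beta(w_j)-\alpha\varphi(w_j)=0$, so $v_j\in\shI$. The
same computation for $s'$ gives $e^av_j=e^{-m'}u_j\in\shI$.

The $\zeta_j$ are part of a holomorphic coordinate system, and their
common zero set is $\Gamma$. By Hadamard's lemma, the $\zeta_j$ and
$\bar\zeta_j$ generate the ideal $\shI/\m\shI$ of differentiable
functions vanishing on $\Gamma$. By Remark~\ref{oss nakayama}, the $v_j$
and $\bar\zeta_j$ generate $\shI$. Since $a$ is a field of type $(1,0)$,
we have $e^a\bar\zeta_j=\bar\zeta_j$. Hence $e^a$ maps $\shI$ into itself,
and so does $a=\log e^a$. Therefore the functions $F^*(a(\zeta_j))$
vanish. They are the components of $-\pi(a)$, so $a\in L^0\otimes\m$.
\end{proof}

Theorems~\ref{teo path} and~\ref{teo maps} prove Theorem~B.

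\begin{oss}
The isomorphism $\gamma$ is the one of \cite[Theorem~IV.2.5]{I1}, which
describes the deformed graph by the ideal $\shO_{g(n)}\cap e^m(\shI)$.
Indeed, locally $n=e^b*0$ and $\shO_{g(n)}=e^{g(b)}(\shO_Z\otimes A)$, so
$p^*$ and $q^*$ identify $\shO_{g(n)}$ with the structure sheaf of
$X_A\times_{\Spec(A)}Y_A$. The ideal in question is the kernel of
$\alpha^{-1}F^*e^{-m}$. The compositions of this morphism with $p^*$ and
$q^*$ are $\id$ and $\alpha^{-1}\beta$, so it defines the graph of
$\gamma(s)$.
\end{oss}

\begin{oss}\label{oss fixed}
Keeping $Y$ fixed means requiring $\shO''=\shO_Y\otimes A$ and allowing
only its identity automorphism. In Theorem~\ref{teo maps} this says
$n_2=0$ and $b_2=0$. So the deformations of $f$ with $Y$ fixed are
described by $\Def_{(h,g)}$ with $N=KS_X$. Likewise $N=KS_Y$ keeps $X$
fixed, and $N=0$ keeps both fixed.
\end{oss}

\section{The semiregularity map}\label{sec semireg}

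In this section $Y$ is kept fixed, so that $N=KS_X$ and
$\pi\circ g=f_*$. The hypercohomology of $\Theta_X\to f^*\Theta_Y$ is
computed by the complex
\[
C^i=KS_X^i\oplus A_X^{0,i-1}(f^*\Theta_Y),\qquad
\delta(k,\xi)=(\debar k,\ f_*k-\debar\xi).
\]

\subsection{Obstructions}
We recall the obstruction class of \cite[Lemma~III.1.19]{I1}, viewed in
$H^2(C)$. Let $B\to A$ be a surjection in $\Art$ whose kernel $J$
satisfies $\m_BJ=0$. Given an element of $\MC_{(h,g)}(A)$, lift it
arbitrarily to $(l,n,m)\in(L^1\oplus N^1\oplus M^0)\otimes\m_B$. Then
$\kappa(l)$, $\kappa(n)$ and $r=e^m*l-g(n)$ have coefficients in $J$, and
\begin{equation}\label{eq defect}
e^mD_le^{-m}=D_{g(n)}+r.
\end{equation}
Since $D_x^2=\kappa(x)$, squaring gives $\kappa(l)=g(\kappa(n))+dr$.
Moreover $d\kappa(n)=[D_n,D_n^2]=0$. So $(-\kappa(n),\pi(r))$ is a
cocycle, and its class in $H^2(C)\otimes J$ is the \emph{obstruction}.

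Adding to $(l,n,m)$ a triple $(l',n',m')$ with coefficients in $J$
changes the cocycle by $\delta(-n',\pi(m'))$, which is an arbitrary
coboundary. If the cocycle is zero, then $(l-r,n,e^m)\in\MC_{(h,g)}(B)$.
Finally, gauge transformations lift from $A$ to $B$ and do not change
$\kappa(n)$ or $r$. By Remark~\ref{oss fixed}, the obstruction thus
depends only on the deformation of $f$, and it vanishes exactly when that
deformation extends to $B$.

\subsection{Semiregularity with fixed codomain}
Let $X$ be compact of dimension $\nu$, and let $\omega$ be a $d$-closed
form of type $(\nu+1,\nu-1)$ on $Y$. For
$\xi=\sum\xi_j\,\de/\de w_j\in A_X^{0,*}(f^*\Theta_Y)$ put
\[
\xi\contr\omega=\sum_j\xi_j\wedge
f^*\Bigl(\frac{\de}{\de w_j}\contr\omega\Bigr).
\]
We have $f^*\omega=0$ by type, so
$(f_*k)\contr\omega=k\contr f^*\omega=0$ for $k\in KS_X$. Also
$(\debar\xi)\contr\omega=d(\xi\contr\omega)$ for $\xi$ of degree zero. By
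Stokes' theorem we get a linear form
\[
\sigma_\omega\colon H^2(C)\lrg\C,\qquad
\sigma_\omega[(k,\xi)]=\int_X\xi\contr\omega .
\]

\begin{teo}\label{teo stokes}
The form $\sigma_\omega$ annihilates every obstruction to deforming $f$
with $Y$ fixed.
\end{teo}

\begin{proof}
Take $l,n,m,r$ as above. Since $\pi(r)=f_*r_X-r_Y$, we must show that
$\int_Xr_Y\contr\omega=0$. Let $\mathcal{L}=d\,i_m+i_m\,d$ be the usual
Lie derivative along $m$, acting on all complex forms on $Z$ with
coefficients in $B$. Then $\Phi=F^*e^{-\mathcal{L}}q^*$ preserves
products, commutes with $d$, reduces to $f^*$, and equals $F^*e^{-m}q^*$
on functions. As $\mathcal{L}$ sends closed forms to exact ones and
$f^*\omega=0$, the form $\Phi(\omega)$ is exact. So it suffices to prove
that
\[
\Phi(\omega)=r_Y\contr\omega .
\]

Choose holomorphic coordinates $z_i$ on $X$ and $w_j$ on $Y$. Write
$l_X=\sum x_i\,\de/\de z_i$, $r_Y=\sum r_j\,\de/\de w_j$ and
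$\phi_j=\Phi(w_j)$. By \eqref{eq chain} and \eqref{eq defect},
\[
D_{l_X}\phi_j=F^*e^{-m}(D_{g(n)}+r)\,q^*w_j=r_j .
\]
Hence
\[
\Phi(dw_j)=d\phi_j=\theta_j+r_j,\qquad\text{where}\quad
\theta_j=\sum_{i=1}^{\nu}\frac{\de\phi_j}{\de z_i}\,(dz_i-x_i).
\]
Locally $\omega$ is a sum of terms
$dw_{j_0}\wedge\dots\wedge dw_{j_\nu}\wedge\eta$ with $\eta$ of type
$(0,\nu-1)$. Apply $\Phi$ to such a term and expand. The product
$\theta_{j_0}\wedge\dots\wedge\theta_{j_\nu}$ vanishes, because its
$\nu+1$ factors are combinations of $\nu$ one-forms. Every other summand
contains some $r_j$. As $\m_BJ=0$, its remaining factors may be reduced
modulo $\m_B$. What is left is
\[
\sum_{i=0}^{\nu}(-1)^i\,r_{j_i}\wedge f^*\bigl(dw_{j_0}\wedge\dots\wedge
\widehat{dw_{j_i}}\wedge\dots\wedge dw_{j_\nu}\wedge\eta\bigr),
\]
which is the contraction of the given term with $r_Y$.
\end{proof}

\begin{proof}[Proof of Theorem C]
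Since $Y$ is compact K\"ahler, its harmonic forms of type
$(\nu+1,\nu-1)$ are $d$-closed. By Hodge theory and Serre duality, the
dual of the space of these forms is $H^{c+1}(Y,\Omega_Y^{c-1})$. By
definition, $\sigma$ sends a class $o\in H^2(C)$ to the functional
$\omega\mapsto\sigma_\omega(o)$ on that space. Now apply
Theorem~\ref{teo stokes}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} S. Bloch, \emph{Semi-regularity and de Rham cohomology},
Invent. Math. \textbf{17} (1972), 51--66.

\bibitem{BF} R.-O. Buchweitz, H. Flenner, \emph{A semiregularity map for
modules and applications to deformations}, Compositio Math.
\textbf{137} (2003), 135--210.

\bibitem{Cl} H. Clemens, \emph{Geometry of formal Kuranishi theory},
Adv. Math. \textbf{198} (2005), 311--365; \texttt{arXiv:math/9901084}.

\bibitem{FaM} B. Fantechi, M. Manetti, \emph{Obstruction calculus for
functors of Artin rings, I}, J. Algebra \textbf{202} (1998), 541--576.

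\bibitem{FiM} D. Fiorenza, M. Manetti, \emph{$L_\infty$ structures on
mapping cones}, Algebra Number Theory \textbf{1} (2007), 301--330.

\bibitem{FMM} D. Fiorenza, M. Manetti, E. Martinengo, \emph{Cosimplicial
DGLAs in deformation theory}, Comm. Algebra \textbf{40} (2012),
2243--2260; \texttt{arXiv:0803.0399}.

\bibitem{GM1} W.M. Goldman, J.J. Millson, \emph{The deformation theory of
representations of fundamental groups of compact K\"ahler manifolds},
Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem{GM2} W.M. Goldman, J.J. Millson, \emph{The homotopy invariance
of the Kuranishi space}, Illinois J. Math. \textbf{34} (1990), 337--367.

\bibitem{Hi} V. Hinich, \emph{Descent of Deligne groupoids}, Int. Math.
Res. Not. (1997), no.~5, 223--239.

\bibitem{Ho} E. Horikawa, \emph{On deformations of holomorphic maps I,
II, III}, J. Math. Soc. Japan \textbf{25} (1973), 372--396; \textbf{26}
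(1974), 647--667; Math. Ann. \textbf{222} (1976), 275--282.

\bibitem{I1} D. Iacono, \emph{Differential Graded Lie Algebras and
Deformations of Holomorphic Maps}, Ph.D. thesis, Roma (2006);
\texttt{arXiv:math/0701091}.

\bibitem{I2} D. Iacono, \emph{$L_\infty$-algebras and deformations of
holomorphic maps}, Int. Math. Res. Not. (2008), no.~8;
\texttt{arXiv:0705.4532}.

\bibitem{I3} D. Iacono, \emph{A semiregularity map annihilating
obstructions to deforming holomorphic maps}, Canad. Math. Bull.
\textbf{54} (2011); \texttt{arXiv:0707.2454}.

\bibitem{KS} K. Kodaira, D.C. Spencer, \emph{On deformations of complex
analytic structures, I, II}, Ann. of Math. \textbf{67} (1958), 328--466.

\bibitem{M1} M. Manetti, \emph{Lie description of higher obstructions to
deforming submanifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{6} (2007), 631--659; \texttt{arXiv:math/0507287}.

\bibitem{M2} M. Manetti, \emph{Lie Methods in Deformation Theory},
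Springer Monographs in Mathematics, Springer (2022).

\bibitem{Na} M. Namba, \emph{Families of meromorphic functions on compact
Riemann surfaces}, Lecture Notes in Math. \textbf{767}, Springer (1979).

\bibitem{Ra} Z. Ran, \emph{Deformations of maps}, in: Algebraic curves
and projective geometry, Lecture Notes in Math. \textbf{1389}, Springer
(1989), 246--253.

\end{thebibliography}
\end{document}
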